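# Ignition of heterogeneous bootstrap percolation: the optimal degree range and the fixed-seed law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider near-critical bootstrap percolation with random thresholds on a uniform simple graph with prescribed degrees of mean $d\to\infty$. For nearly regular graphs with $d=o(n^{1/4})$, Rodionov proved a Brownian law for the probability of a macroscopic cascade, with absolute error $o(1)$. We prove this law for all $d=o(n^{1/2})$. This range is optimal, and we find the discrete law that holds beyond it. We also obtain relative error $o(1)$ for every number of seeds, which proves Rodionov's conjecture on a fixed number of seeds. In the Brownian and Gaussian regimes the degrees need only be comparable up to a constant factor. Below the Gaussian window we determine the exponential rate of ignition.

## 1. Results

### 1.1 The model

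Let $G$ be uniform among the simple graphs on $[n]$ with a given graphical degree sequence $(d_v)$. Write $M=\sum_v d_v=nd$, let $D$ be the degree of a uniform vertex, and let $(x)_j$ denote the falling factorial.

The vertices receive independent copies $R_v$ of a threshold $R\in\{1,2,\dots\}\cup\{\infty\}$. Its law $q_j=\mathbb P(R=j)$ may depend on $n$. Initially, an independent uniform set $A$ of $a$ seeds is active. A vertex $v$ becomes active once it has $R_v$ active neighbours. Let $T_a$ be the final number of active vertices.

Define
$$F(z)=\frac1M\sum_v d_v\,\mathbb P\big(\mathrm{Bin}(d_v-1,z)\ge R\big),$$
$$b=1-F'(0)=1-\frac{q_1\mathbb E(D)_2}{d},\qquad K=F''(0)=\frac{(q_2-q_1)\mathbb E(D)_3}{d}.$$
We assume throughout that, for constants $L\ge1$ and $q_*>0$,
$$d\to\infty,\qquad d=o(n),\qquad d/L\le d_v\le Ld,\qquad q_2\ge q_*,\qquad b\to0. \tag{H}$$
Then $q_1\asymp1/d$ and $K\asymp d^2$. Fix $\eta\in(0,q_*)$. The *ignition probability* is
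$$P_n(a)=\mathbb P(T_a\ge\eta n).$$
It is nondecreasing in $a$. The relevant scales are
$$\theta=\frac Kn\asymp\frac{d^2}n,\qquad \sigma^2=\frac{\mathbb ED^3}{d\,\mathbb ED^2}\in[1,L],\qquad a_0=\Big(\frac{\sigma^4}\theta\Big)^{1/3},\qquad \lambda=\frac{ba_0}{\sigma^2},$$
and the centre is
$$a_c=n\max_{0\le z\le d^{-2}}\frac{z-F(z)}{1-F(z)}.$$

Let $B$ be standard Brownian motion and $\Phi$ the normal distribution function. Put
$$p(x,\lambda)=\mathbb P\big(x+B(s)-\lambda s+s^2/2>0\text{ for all }s\ge0\big).$$
This function is classical [G]. We use two facts about it, proved in [R1, Theorem A.1 and Sections 9.5, 11.3].

- **(P1)** The function $p$ is continuous, is positive for $x>0$, and tends to $1$ as $x\to\infty$. As $x\downarrow0$, $p(x,\lambda)/x\to\kappa(\lambda)$ locally uniformly in $\lambda$, where $\kappa$ is continuous and positive.
- **(P2)** As $\lambda\to+\infty$, $\sup_t|p(\lambda^2/2+t\sqrt\lambda,\lambda)-\Phi(t)|\to0$.

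### 1.2 Previous results

For a common threshold, the transition was located by Balogh and Pittel [BP] on regular graphs of fixed degree. Janson, Łuczak, Turova and Vallier [JLTV] found its Gaussian window on $G(n,p)$.

For the present model, the best results I know are due to Rodionov. In [R1] he assumes
$$|d_v-d|\le C\sqrt d,\qquad q_1=(1-c/d)/d,\qquad q_2=1-q_1,\qquad \eta=\tfrac12 .$$
Then $b=O(1/d)$, $\sigma\to1$, and $a_c$ is his exact centre by [R1, Theorem 4.1]. He proves:

1. the Gaussian law (2) below, when $\lambda\to+\infty$;
2. the limit $P_n(a)\to p(x,\lambda_0)$, when $d^4/n\to0$, $a/a_0\to x>0$ and $\lambda\to\lambda_0$;
3. the unified law (4) below, when $d^4/n\to0$ and $\lambda$ is bounded below;
4. the relative law $P_n(a)\sim\kappa(\lambda)a/a_0$, when $d\asymp\log^2n$, $\lambda$ is bounded and $a_0/\log d\ll a\ll a_0$.

He conjectures that the last formula holds for fixed $a$ [R1, Section A.4]. He also shows that his method cannot reach $d\asymp n^{1/4}$ [R1, Proposition 13.1].

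The sequel [R2, Section 6] extends results 1–3 to threshold laws of unbounded support with $q_2\ge q_*$. It keeps the same restrictions on the degrees, on $q_1$ and on $\lambda$.

### 1.3 Main theorem

For $0<\theta_0<\infty$, let $\xi_i\sim\mathrm{Poisson}(1+i\theta_0)$, $i\ge0$, be independent, and put
$$\Pi(a,\theta_0)=\mathbb P(a+\xi_0+\dots+\xi_{j-1}>j\text{ for all }j\ge1).$$
Put $\Pi(1,\infty)=1-e^{-1}$, and $\Pi(a,\infty)=1$ for $a\ge2$.

**Theorem.** *Assume* (H).

**(A)** *If $d^2/n\to0$ and $\lambda$ is bounded above, then*
$$\sup_{1\le a\le n}\left|\frac{P_n(a)}{p(a/a_0,\lambda)}-1\right|\to0. \tag{1}$$
*In particular, if $\lambda$ is bounded and $1\le a=o(a_0)$, then $P_n(a)\sim\kappa(\lambda)a/a_0$. If $\lambda\to-\infty$, then $P_n(a)\sim1-e^{-2|b|a/\sigma^2}$.*

**(B)** *If $\lambda\to+\infty$, then with $w=\sigma\sqrt{b/\theta}$,*
$$\sup_{0\le a\le n}\big|P_n(a)-\Phi((a-a_c)/w)\big|\to0. \tag{2}$$
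*If also $a\ge1$ and $a/a_c\to x\in[0,1)$, then*
$$P_n(a)=ab\,e^{-(I(x)+o(1))\lambda^3},\qquad I(x)=\tfrac16(1-\sqrt x)^2(1+2\sqrt x). \tag{3}$$

**(C)** *If $d^2/n\to0$, then with no condition on $\lambda$,*
$$\sup_{0\le a\le n}\left|P_n(a)-p\Big(\frac{a-a_c}{a_0}+\frac{\max(\lambda,0)^2}2,\ \lambda\Big)\right|\to0. \tag{4}$$

**(D)** *If $\theta\to\theta_0\in(0,\infty]$ and $\max_v|d_v/d-1|\to0$, then*
$$\sup_{1\le a\le n}|P_n(a)-\Pi(a,\theta_0)|\to0,$$
*and both* (1) *and* (4) *are false.*

**(E)** *If $R\le\ell_n$ almost surely for some $\ell_n=o(d)$, then* (1), (2), (4) *and* (D) *also hold with $\mathbb P(T_a=n)$ in place of $P_n(a)$.*

The improvements over [R1, R2] are the following.

- The range $d=o(n^{1/4})$ becomes $d=o(n^{1/2})$. Part (D) shows that this is optimal and gives the law beyond it.
- The error in (A) is relative for all $a\ge1$. This proves the fixed-seed conjecture, in the whole range $d=o(n^{1/2})$.
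- The lower bound on $\lambda$ is removed, and the rare-ignition estimate (3) is new.
- Degrees may differ by constant factors, and $b$ may tend to zero at any rate. This introduces the variance factor $\sigma^2$.

For example, take the thresholds of [R1] on a random $d$-regular graph with $n^{1/5}\ll d\ll n^{1/2}$. A single seed then activates the whole graph with probability $(\kappa(0)+o(1))(d^2/n)^{1/3}$.

Full activation in narrower settings is treated in [R0] and [R2, Section 8]. All probabilities here average over the graph, thresholds and seeds. I do not give rates of convergence.

**Method.** The barrier at $n^{1/4}$ comes from conditioning a random pairing to be simple. We instead expose the simple graph itself, one edge at a time. Controlling such an exposure by switchings follows Joos and Perarnau [JP]. An approximate martingale (Lemma 4) then tracks the drift of the cascade with exponentially small failure probability, which makes relative estimates possible.

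The parabolic scaling goes back to Aldous [Al] and Martin-Löf [ML]. Lemma 6 is in the style of Nachmias and Peres [NP]. Angel and Kolesnik [AK] studied the large-deviation problem corresponding to (3) for a common threshold on $G(n,p)$.

**Conventions.** Throughout, $n$ is large and $c,C$ are positive constants. Error terms in conditional estimates are uniform in the step and the history. We use the inequalities of Chernoff, Bernstein, Azuma, Doob and Hoeffding, the last also for sampling without replacement. Chernoff's bound applies by stochastic domination to adapted trials whose conditional success probabilities are bounded below, or above, up to a stopping time.

We also use the martingale functional central limit theorem [EK, Theorem 7.1.4]: martingales started at $0$ converge to $B$ if their jumps tend to zero uniformly and their predictable quadratic variation at each time $s$ tends to $s$.

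## 2. Exposing the simple graph

Estimates of the following kind are due to McKay [M]; see also [GO]. We include the short proof.

**Lemma 1.** *Let $H$ be a graph on $[n]$ with at most $M/4$ edges and $\mathbb P(H\subseteq G)>0$. Put $r_v=d_v-\deg_H(v)$ and $M_H=\sum_v r_v$. If $u\ne v$ and $uv\notin H$, then*
$$\mathbb P(uv\in G\mid H\subseteq G)=(1+O(d/n))\,r_ur_v/M_H.$$

*Proof.* Call the edges outside $H$ *free*. Among graphs with the given degrees that contain $H$, let $\mathcal G_1$ be those containing $uv$, and $\mathcal G_0$ the rest.

In a graph of $\mathcal G_1$, choose oriented free edges $xx'$ and $yy'$. Require that $u,v,x,x',y,y'$ are distinct, except that $x=y$ is allowed, and that $ux,vy,x'y'$ are non-edges. Replace $uv,xx',yy'$ by $ux,vy,x'y'$. The result lies in $\mathcal G_0$. Each restriction excludes $O(d^2)$ oriented edges, so there are $(M_H-O(d^2))^2$ choices.

To reverse the operation in a graph of $\mathcal G_0$, first choose free edges $ux$ and $vy$, in $r_ur_v$ ways. Then choose an oriented free edge $x'y'$ avoiding $\{u,v,x,y\}$, with $xx'$ and $yy'$ non-edges, in $M_H-O(d^2)$ ways.

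Since $M_H\ge nd/2$, double counting gives $|\mathcal G_1|=(1+O(d/n))(r_ur_v/M_H)|\mathcal G_0|$. The lemma follows because $r_ur_v/M_H=O(d/n)$. ∎

Reveal $A$ and all thresholds at time $0$. A *step* selects a vertex $u$ with an unrevealed edge, using only the past, and reveals a uniformly chosen unrevealed edge $uv$ at $u$. We call $v$ the *partner*. Let $\mathcal F_k$ be the information after $k$ steps. Let $r_v$ be the current number of unrevealed edges at $v$, so that $\sum_v r_v=M_k:=M-2k$.

A given history is equally likely under every graph containing its edges. Hence $G$ is conditionally uniform among those graphs.

Call $v$ *blocked* if $v=u$ or $uv$ is already revealed. At most $Ld+1$ vertices are blocked. For $k\le M/4$, Lemma 1 gives
$$\mathbb P(\text{partner}=v\mid\mathcal F_k)=(1+O(d/n))\,r_v/M_k\qquad(v\text{ unblocked}). \tag{5}$$
The blocked vertices have total weight $\sum r_v/M_k=O(d/n)$. So for every $\mathcal F_k$-measurable function $g$ on $[n]$,
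$$\mathbb E[g(\text{partner})\mid\mathcal F_k]=\sum_v\frac{r_v}{M_k}g(v)+O\Big(\frac dn\max|g|\Big). \tag{6}$$

**The cascade exploration.** Give each vertex a counter $\ell_v$, initially $0$ for seeds and $R_v$ otherwise. A vertex is active when $\ell_v\le0$. Process the active vertices one at a time, making steps from the current vertex until all its edges are revealed. Each step lowers the partner's counter by one.

Let $Q_k=\sum_{v\text{ active}}r_v$ after $k$ steps, and let $\tau=\min\{k:Q_k=0\}$. At time $\tau$ the active set is the final one, and the revealed edges are exactly those that meet it. Thus
$$dT_a/(2L)\le\tau\le LdT_a. \tag{7}$$

## 3. The late stage

This section applies to all $d=o(n)$ and all $a$.

**Lemma 2.** *Let $e(S,W)$ count the edges between $S$ and $W$.*

(i) *For each $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ such that, with probability $1-O(e^{-n})$, all disjoint sets $S,W$ of size at least $\varepsilon n$ satisfy $e(S,W)\ge c_\varepsilon M$.*

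(ii) *With probability $1-O(1/n)$, every set $W$ with $|W|\le n/(12L)^2$ satisfies $e(W,W^c)\ge d|W|/(5L)$.*

*Proof.* (i) Make $\lfloor\varepsilon M/(4L)\rfloor$ steps from vertices of $S$. By (5), each has its partner in $W$ with conditional probability at least $\varepsilon/(2L)$. Chernoff's bound gives failure probability $e^{-\Omega(M)}$, and there are at most $3^n$ pairs $(S,W)$.

(ii) Let $|W|=j\ge1$, and make $m=\lfloor jd/(2L)\rfloor$ steps from vertices of $W$. Each has its partner in $W$ with conditional probability at most $3Lj/n$. If $e(W,W^c)<m/2$, then at least $m/2$ partners lie in $W$. This has probability at most
$$2^m(3Lj/n)^{m/2}\le(j/n)^{m/4}\le(j/n)^{4j}.$$
There are at most $(n/j)^{2j}$ such sets, and $(j/n)^{2j}\le n^{-2}$. Sum over $j$. ∎

**Lemma 3.** *There is a constant $L_0$ such that, for integers $k_0$ with $L_0\max(d,n/d)\le k_0=o(n)$,*
$$0\le\mathbb P(\tau>2k_0)-P_n(a)\le Ce^{-ck_0^2/n}.$$
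*Under the hypothesis of* (E), *also $\mathbb P(\eta n\le T_a<n)=O(1/n)$.*

*Proof.* The lower bound follows from (7). For the upper bound, discard an event of probability $e^{-cn}$ and assume that at least $(q_*+\eta)n/2$ vertices have threshold two.

Let $\eta_0$ be a small constant, and fix $k$ with $k_0\le k\le\eta_0M$. Put
$$m=\min(k,\lfloor q_*n/8\rfloor),\qquad \bar T=8Lk/d,\qquad c_1=q_*/(8L).$$
If $L_0$ is large and $\eta_0$ is small, then $\bar T+Ld+1\le c_1m/4$. On the event $\{2k<\tau\le4k\}$, at most $\bar T$ vertices are ever active, by (7). Run the exploration while it is alive and at most $\bar T$ vertices are active.

During the first $m$ steps, at least $q_*n/4$ threshold-two vertices are inactive and have no revealed edge. Each step hits one of them with conditional probability at least $c_1$. So, except with probability $e^{-cm}$, either the run ends or at least $c_1m/2$ of them are hit.

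During steps $k+1,\dots,2k$, at least $c_1m/4$ of the vertices so hit are inactive and unblocked. These have counter one and $r_v=d_v-1$. Each of these steps therefore activates a vertex with conditional probability at least $c_2m/n$, where $c_2$ depends only on $L$ and $q_*$. For large $L_0$ we have $c_2km/(2n)>\bar T$. By Chernoff's bound, the event $\{2k<\tau\le4k\}$ has probability at most $e^{-cm}+e^{-ckm/n}$.

Summing over $k=2^ik_0$ gives
$$\mathbb P(2k_0<\tau\le\eta_0M)\le Ce^{-ck_0^2/n}.$$

If $\tau>\eta_0M$, then $T_a\ge\eta_0n/L$. The finally inactive threshold-two vertices send at most $n=o(M)$ edges to the active set. By Lemma 2(i), outside probability $O(e^{-n})$ there are fewer than $(q_*-\eta)n/2$ of them. Hence $T_a\ge\eta n$.

For the last claim, let $W$ be the final inactive set. Then $e(W,W^c)\le\ell_n|W|=o(d|W|)$. If $T_a\ge\eta n$, Lemma 2(i) forces $|W|\le n/(12L)^2$, and Lemma 2(ii) then forces $W=\emptyset$. ∎

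## 4. The early stage

In Sections 4–6 we assume $\theta\to0$. This is automatic in (B), since $\lambda^3=b^3/(\sigma^2\theta)$ and $b\to0$. Put
$$\beta=|b|+\theta^{1/3}\to0,\qquad \alpha=a/n,\qquad N=2\lceil L_0n/d\rceil.$$
In this section assume $1\le a=O(\beta^2/\theta)$, so that $\alpha=O(\beta^2/d^2)$.

For $k\le N$ define the deterministic quantities
$$y_k=\sqrt{M_k/M},\qquad z_k=1-y_k,\qquad t_k=nz_k,$$
$$\delta_k=t_{k+1}-t_k=\frac{1+O(1/M)}{dy_k},\qquad \pi_k=1-\frac{y_{k+1}}{y_k}=\frac1{M_k}+O(M^{-2}).$$
Then $z_k=O(d^{-2})$, $t_k\asymp k/d$ and $t_N\asymp1/\theta$. Since $|F'''|=O(d^3)$,
$$F''(z)=K(1+O(1/d))\qquad\text{for }z=O(d^{-2}). \tag{8}$$
Consequently
$$f_k:=(1-\alpha)F'(z_k)=1-b+\theta t_k+o(\beta+\theta t_k). \tag{9}$$

The drift of the exploration after $k$ steps is governed by
$$\nu_k=\frac1{M_k}\sum_{v:\,\ell_v=1}(r_v)_2 .$$

**Lemma 4.** *For $j\le N$ and $0<x\le1$,*
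$$\mathbb P\big(j\le\tau,\ |\nu_j-f_j|>x\big)\le Ce^{-cx^2n/d}.$$

*Proof.* By enlarging $C$ we may assume $x\ge\sqrt{d/n}$. For $k\le j$ put
$$\psi_k(r,\ell)=\frac1{M_j}\mathbb E\big[(r-\xi)_2\,\mathbf 1\{\xi=\ell-1\}\big],\qquad \xi\sim\mathrm{Bin}(r,1-y_j/y_k).$$
For $r\le Ld$ we have $0\le\psi_k\le Cd/n$, and $\psi_k=0$ when $\ell\le0$. Let $\Psi_k=\sum_v\psi_k(r_v,\ell_v)$, evaluated after $k$ steps. Then $\Psi_j=\nu_j$ on $\{j\le\tau\}$.

*Increments.* Binomial thinning in two stages gives
$$\psi_k(r,\ell)=\mathbb E\,\psi_{k+1}(r-\xi',\ell-\xi'),\qquad \xi'\sim\mathrm{Bin}(r,\pi_k).$$
Here $\mathbb P(\xi'=1)=r/M_k+O(n^{-2})$ and $\mathbb P(\xi'\ge2)=O(n^{-2})$.

Put $g(v)=\psi_{k+1}(r_v-1,\ell_v-1)-\psi_{k+1}(r_v,\ell_v)$, with $g(v)=0$ if $r_v=0$. The vertex being processed is active and contributes nothing to $\Psi$. So for $k<\min(j,\tau)$,
$$\Psi_{k+1}-\Psi_k=g(\text{partner})-\sum_v\frac{r_v}{M_k}g(v)+O(d/n^2).$$
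This increment is $O(d/n)$, and by (6) its conditional mean is $O(d^2/n^2)$. Over $N=O(n/d)$ steps the means add up to $O(d/n)=o(x)$. Azuma's inequality gives
$$\mathbb P(|\Psi_{\min(j,\tau)}-\Psi_0|>x/3)\le2e^{-cx^2n/d}.$$

*Initial value.* Since $(r-i)_2\binom ri=(r)_2\binom{r-2}i$ and $M_j=My_j^2$,
$$\psi_0(r,\ell)=\frac{(r)_2}M\,\mathbb P\big(\mathrm{Bin}(r-2,z_j)=\ell-1\big).$$
Put $\omega_v=\mathbb E\psi_0(d_v,R)$. Differentiating the definition of $F$ shows that $\sum_v\omega_v=F'(z_j)$. Also $\omega_v\le Cd^2(q_1+dz_j)/M=O(1/n)$.

Given $A$, the variable $\Psi_0$ is a sum of independent terms in $[0,Cd/n]$, with total mean $\sum_{v\notin A}\omega_v=O(1)$. By Bernstein's inequality it is within $x/3$ of this mean, except with probability $2e^{-cx^2n/d}$. By Hoeffding's inequality for the sample $A$, this mean is within $x/3$ of $f_j$, except with probability $2e^{-cx^2n}$. ∎

Write $\Delta Y_k=Y_{k+1}-Y_k$. The next result reduces the problem to the survival of a walk.

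**Proposition 5.** *After adding independent random signs to the filtration, there is an adapted process $(Y_k)_{k\le N}$ with $Y_0=d^{-1}\sum_{v\in A}d_v$ such that, surely,*
$$-Cd^{-1/2}\le\Delta Y_k\le C, \tag{10}$$
$$\mathbb E[\Delta Y_k\mid\mathcal F_k]=\delta_k\big(\theta t_k-b+o(\beta+\theta t_k)\big), \tag{11}$$
$$\operatorname{Var}(\Delta Y_k\mid\mathcal F_k)=\delta_k\big(\sigma^2+o(1)+O(\theta t_k)\big). \tag{12}$$
*Moreover,*
$$\mathbb E\big|\mathbb E[\Delta Y_k\mid\mathcal F_k]-\delta_k(f_k-1)\big|\le C\delta_k\big(\sqrt{d/n}+\theta\big), \tag{13}$$
*and the event $\mathcal S=\{Y_k>0\text{ for all }k\le N\}$ satisfies*
$$P_n(a)=\mathbb P(\mathcal S)+O(e^{-c\beta^2/\theta}). \tag{14}$$

*Proof.* Put $X_k=Q_k/(dy_k)$. For $k<\tau$, with partner $v$,
$$\Delta X_k=\frac{\Delta Q_k+\pi_kQ_k}{dy_{k+1}},\qquad \Delta Q_k=-1+(r_v-1)\mathbf 1\{\ell_v=1\}-\mathbf 1\{\ell_v\le0\}.$$
Thus $-C/d\le\Delta X_k\le C$. By (6),
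$$\mathbb E[\Delta Q_k\mid\mathcal F_k]=-1+\nu_k-Q_k/M_k+O(\theta).$$
The term $\pi_kQ_k$ cancels $-Q_k/M_k$ up to $O(1/M)$. Since $\nu_k=O(d)$, we obtain
$$\mathbb E[\Delta X_k\mid\mathcal F_k]=\delta_k(\nu_k-1+O(\theta)). \tag{15}$$

For the variance, put $V_k=(dM_k)^{-1}\sum_{v:\,\ell_v=1}r_v^3$. Given $A$, the variable $V_0$ is a sum of independent terms in $[0,Cd/n]$, with mean $\sigma^2+o(1)$. Call $V_0$ *bad* if it differs from that mean by more than $d^{-1/2}$. By Bernstein's inequality this has probability at most $2e^{-c/\theta}$.

Each step changes the sum in $V_k$ by $O(d^3)$. So if $V_0$ is not bad,
$$V_k=\sigma^2+o(1)+O(kd/n)=\sigma^2+o(1)+O(\theta t_k)=O(1).$$
Now $\Delta Q_k+\pi_kQ_k=r_v\mathbf 1\{\ell_v=1\}+O(1)$. By (6) and Cauchy–Schwarz, its conditional second moment is $dV_k+O(d\theta+\sqrt d)$. Hence
$$\mathbb E[(\Delta X_k)^2\mid\mathcal F_k]=\delta_k(V_k+o(1)). \tag{16}$$

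Let $\zeta=0$ if $V_0$ is bad. Otherwise let $\zeta$ be the first $k\le\min(\tau,N)$ with $|\nu_k-f_k|>\beta d^{-1/8}$, and $\zeta=\infty$ if there is none. The corresponding exponent in Lemma 4 has order $d^{3/4}\beta^2/\theta\ge cn^{1/3}$. A union bound gives $\mathbb P(\zeta<\infty)=O(e^{-c\beta^2/\theta})$.

Set $Y_k=X_k$ for $k\le\min(\tau,\zeta)$. Afterwards let
$$\Delta Y_k=\delta_k(f_k-1)\pm\sigma\sqrt{\delta_k},$$
with independent fair signs. Then (10)–(12) follow from (9), (15) and (16).

Integrating Lemma 4, and using $\nu_k=O(d)$ for $x>1$, gives $\mathbb E[|\nu_k-f_k|;\,k\le\tau]=O(\sqrt{d/n})$. With (15) this proves (13).

On $\{\zeta=\infty\}$ we have $\mathcal S=\{\tau>N\}$. So (14) follows from Lemma 3 with $k_0=N/2$. ∎

Let $Z$ be the martingale part of $Y$, with $Z_0=0$. Its conditional variances are $O(\delta_k)$ for all $k<N$. We also have
$$a/L\le Y_0\le La,\qquad \mathbb EY_0=a,\qquad \operatorname{Var}Y_0=O(a). \tag{17}$$

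The walk can undershoot zero only by $o(1)$. This gives sharp estimates even for a single seed.

**Lemma 6.** *Let $h\asymp1/\beta$, and let $\varepsilon>0$ be small and fixed. Condition on $\mathcal F_0$, and suppose $Y_0<\varepsilon h$. Let $\rho$ be the first $k$ with $Y_k\notin(0,\varepsilon h)$ or $t_k\ge\sqrt\varepsilon\,h^2$. Then both $\mathbb P(Y_\rho\ge\varepsilon h)$ and $\mathbb P(Y_\rho>0)$ equal*
$$\frac{Y_0}{\varepsilon h}\big(1+O(\varepsilon)+o(1)\big).$$

*Proof.* Since $\theta h^2=O(\beta)\to0$, we have $\rho<N$. For $k<\rho$, (11) and (12) give
$$|\mathbb E[\Delta Y_k\mid\mathcal F_k]|\le C\delta_k/h,\qquad \mathbb E[Y_{k+1}^2-Y_k^2\mid\mathcal F_k]\ge\delta_k/2.$$
By (10), $-o(1)\le Y_\rho\le\varepsilon h+C$. Put $m=\mathbb Et_\rho$. Optional stopping gives $|\mathbb EY_\rho-Y_0|\le Cm/h$ and
$$m/2\le\mathbb EY_\rho^2\le2\varepsilon h\,\mathbb E|Y_\rho|\le2\varepsilon h\big(Y_0+o(1)+Cm/h\big).$$
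As $Y_0\ge1/L$ and $\varepsilon$ is small, $m=O(\varepsilon hY_0)$. Therefore $\mathbb EY_\rho=Y_0(1+O(\varepsilon))$. By Markov's inequality,
$$\mathbb P(0<Y_\rho<\varepsilon h)\le\frac m{\sqrt\varepsilon\,h^2}=O(\varepsilon^{3/2})\frac{Y_0}{\varepsilon h}.$$
Finally,
$$\mathbb EY_\rho=(\varepsilon h+O(1))\,\mathbb P(Y_\rho\ge\varepsilon h)+O(\varepsilon^{3/2}Y_0)+o(1).$$
Comparing the two expressions for $\mathbb EY_\rho$ proves the lemma. ∎

## 5. Proof of (A)

By passing to subsequences, it suffices to treat a sequence $a=a(n)\ge1$ in each of two cases.

- **Case I:** $\lambda\to\lambda_0\in\mathbb R$. Put $h=a_0$, $\mu(s)=s-\lambda_0$, $\phi(x,s)=p(x,\lambda_0-s)$ and $\kappa_*=\kappa(\lambda_0)$.
- **Case II:** $\lambda\to-\infty$. Put $h=\sigma^2/|b|=a_0/|\lambda|$, $\mu(s)=1$, $\phi(x,s)=1-e^{-2x}$ and $\kappa_*=2$.

In both cases $h\asymp1/\beta$, and $\phi(x,s)$ is the probability that Brownian motion with drift $\mu$, started from $x$ at time $s$, stays positive. Using (P1) in Case I,
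$$\phi(x,s)/x\to\kappa_*\qquad\text{as }x\downarrow0,\ s\to0. \tag{18}$$
Since $\beta^2/\theta\ge1/\beta$, Section 4 applies whenever $a=O(h)$, and the error in (14) is $o(1/h)$. Put $s_k=\sigma^2t_k/h^2$. Then $s_N\to\infty$.

**Lemma 7.** *Let $a=O(h)$. Condition on any sequence of histories up to steps $j=j(n)$ with $s_j\to s<\infty$ and $Y_j/h\to x\in(0,\infty)$. Then the probability that $Y_k>0$ for all $j\le k\le N$ tends to $\phi(x,s)$.*

*Proof.* Consider $Y/h$ in the time scale $s_k$. By (10)–(12), on bounded intervals it has jumps $o(1)$, drift $\mu+o(1)$ and variance rate $1+o(1)$. So on each $[s,S]$ it converges to Brownian motion with drift $\mu$. The minimum of the limit has no atom at zero, by the reflection principle and the Cameron–Martin theorem. Hence the probabilities of staying positive up to time $S$ converge.

Let $S$ be large. By (11), for $s_k\ge S$ the drift of $Y/h$ accumulated since step $j$ is at least $s_k/2$. The martingale part has variance $O(s_k)$. Doob's inequality on the intervals $[2^iS,2^{i+1}S]$ bounds the probability of a nonpositive value after time $S$ by $O(1/S)$. Let $S\to\infty$. ∎

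We claim that
$$P_n(a)\sim\phi(a/h,0). \tag{19}$$
We may assume $a/h\to x\in[0,\infty]$.

If $0<x<\infty$, then $Y_0/h\to x$ in probability by (17), and Lemma 7 gives (19). The case $x=\infty$ follows by monotonicity in $a$.

Suppose $x=0$. Fix a small $\varepsilon$ and apply Lemma 6. The event $\mathcal S$ requires $Y_\rho>0$. On $\{Y_\rho\ge\varepsilon h\}$ the walk has been positive up to step $\rho$, with $Y_\rho/h=\varepsilon+o(1)$ and $s_\rho=O(\sqrt\varepsilon)$. By Lemma 7 and compactness,
$$\mathbb P(\mathcal S\mid\mathcal F_\rho)=\phi(\varepsilon,s_\rho)+o(1)$$
uniformly on this event. The remaining event $\{0<Y_\rho<\varepsilon h\}$ has probability $O(\sqrt\varepsilon\,Y_0/h)$, by the proof of Lemma 6.

Let $n\to\infty$ and then $\varepsilon\to0$. Lemma 6 and (18) give
$$\mathbb P(\mathcal S\mid\mathcal F_0)=(\kappa_*+o(1))\,Y_0/h$$
uniformly. Taking expectations and using (14) gives $P_n(a)\sim\kappa_*a/h$. This proves (19).

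It remains to show that $p(a/a_0,\lambda)\sim\phi(a/h,0)$. In Case I this follows from (P1).

In Case II put $x=a/h$. By Brownian scaling, $p(a/a_0,\lambda)$ is the probability that
$$x+B(s)+s+|\lambda|^{-3}s^2/2$$
stays positive. For $s\le|\lambda|$ this process is at most $x+B(s)+\mu's$, where $\mu'=1+\lambda^{-2}$. The first zero of the latter process has the defective density
$$x(2\pi s^3)^{-1/2}e^{-(x+\mu's)^2/(2s)}\le xe^{-x}s^{-3/2}.$$
Therefore
$$1-e^{-2x}\le p(a/a_0,\lambda)\le1-e^{-2\mu'x}+2xe^{-x}|\lambda|^{-1/2}\le(\mu'+|\lambda|^{-1/2})(1-e^{-2x}).$$
This completes the proof of (A). ∎

## 6. Proofs of (B) and (C)

By (8), on $[0,d^{-2}]$ we have $F(z)=o(1)$ and $z-F(z)=bz-(1+o(1))Kz^2/2$. Hence
$$a_c=0\ \text{ if }b\le0,\qquad a_c\sim\frac{b^2}{2\theta}=\frac{\lambda^2a_0}2\ \text{ if }b>0. \tag{20}$$
For $b>0$, the maximum defining $a_c$ is attained at an interior point $\hat z\sim b/K$.

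In (B) we have $\beta\sim b$. Put
$$t_*=b/\theta,\qquad u_k=t_k/t_*,\qquad \Lambda=\lambda^3=b^2t_*/\sigma^2.$$
Then $w=\sigma\sqrt{t_*}\to\infty$, $w=o(a_c)$ and $t_*=o(n/d^2)$.

### 6.1 The Gaussian window

By monotonicity, it suffices to prove $P_n(a)\to\Phi(x)$ when $(a-a_c)/w\to x\in\mathbb R$. For real $a$ put
$$m_a(t)=a+(n-a)F(t/n)-t.$$
By the definition of $a_c$, the function $m_{a_c}$ is nonnegative on $[0,n/d^2]$ and has a double zero at $\hat t=n\hat z\sim t_*$. So by (8), for $t\le4t_*$,
$$\frac{m_{a_c}(t)}w\asymp\lambda^{3/2}\Big(\frac{t-\hat t}{t_*}\Big)^2,\qquad m_a(t)=m_{a_c}(t)+(x+o(1))w. \tag{21}$$

We have $m_a'(t_k)=f_k-1$ and $m_a''=O(\theta)$. Thus (13) and (17) give
$$\mathbb E\max_{u_k\le4}|Y_k-m_a(t_k)-Z_k|=O\big(\sqrt a+t_*\sqrt{d/n}+\theta t_*\big)=o(w).$$
The last step uses $a=O(bt_*)$, $t_*d/n=O(b/d)$ and $\theta t_*=b$.

By (10) and (12), the process $Z_k/w$, in the time scale $u_k$, converges to $B$ on $[0,4]$. By (21), the nonnegative term $m_{a_c}(t_k)/w$ diverges uniformly outside every neighbourhood of $u=1$. It tends to zero at the grid point nearest $\hat t$. It follows that
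$$\min_{u_k\le4}Y_k/w\ \Longrightarrow\ x+B(1).$$

For $u_k\ge4$, the accumulated drift is at least $\theta t_k^2/5$, by (11). Doob's inequality on dyadic intervals bounds the probability of a nonpositive value in this range by $O(\theta^{-2}t_*^{-3})=O(1/\Lambda)$. Hence $\mathbb P(\mathcal S)\to\Phi(x)$, and (14) gives (2).

### 6.2 Rare ignition

Let $a\ge1$ and $a/a_c\to x\in[0,1)$.

*Reduction.* The error in (14) is $O(e^{-c\Lambda/b})$. Hoeffding's inequality gives
$$\mathbb P(|Y_0-a|>b^{1/4}a_c)\le2e^{-c\Lambda/\sqrt b}.$$
Both quantities are $o(be^{-\Lambda})$, and $I(x)\le1/6$. So we may condition on $\mathcal F_0$ with $Y_0=(x/2+o(1))bt_*$.

Fix a small $\varepsilon_1>0$. If $Y_0<\varepsilon_1/b$, apply Lemma 6 with $h=1/b$ and $\varepsilon=\varepsilon_1$. Otherwise put $\rho=0$. In both cases the events $\{Y_\rho>0\}$ and $\{Y_\rho\ge\varepsilon_1/b\}$ have probability of order $\min(1,ab)$. This equals $ab\,e^{o(\Lambda)}$, because $ab=O(\Lambda)$.

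Now condition on a history up to step $j=\rho$. It satisfies $u_j=o(1)$ and $Y_j=(x/2+o(1))bt_*$. It suffices to show that the conditional probability of $\mathcal S$ is at most $e^{-(I(x)+o(1))\Lambda}$, with a matching lower bound when $Y_j\ge\varepsilon_1/b$.

Let $g(u)=(1-\max(u,\sqrt x))_+$. Direct integration gives
$$\int_0^1g(u)(1-u)\,du-\frac{xg(0)}2=\int_0^1g(u)^2\,du=2I(x). \tag{22}$$
The increments of $Z$ are bounded and $b\to0$. So for $\gamma=O(b)$ and $u_k\le2$,
$$\log\mathbb E[e^{\gamma\Delta Z_k}\mid\mathcal F_k]=(1+o(1))\gamma^2\sigma^2\delta_k/2. \tag{23}$$

*Upper bound.* Take $\gamma_k=bg(u_k)/\sigma^2$. This sequence decreases to zero, so on $\mathcal S$ summation by parts gives $\sum_{k\ge j}\gamma_k\Delta Y_k\ge-\gamma_jY_j$. By (11) and (22), this implies
$$\sum_{k\ge j}\gamma_k\Delta Z_k\ge(2I(x)+o(1))\Lambda.$$
By (23), the exponential of the left side has mean $e^{(I(x)+o(1))\Lambda}$. Markov's inequality gives the upper bound.

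*Lower bound.* Fix $\varepsilon\in(0,1/2)$. Take $\gamma_k=b(g(u_k)+2\varepsilon)/\sigma^2$ for $u_k\le2$, and $\gamma_k=0$ afterwards. Define $\tilde{\mathbb P}$ by tilting each conditional transition law from step $j$ onwards by $e^{\gamma_k\Delta Z_k}$.

The tilt multiplies conditional variances by $1+o(1)$ and adds $(1+o(1))\gamma_k\sigma^2\delta_k$ to conditional means. Hence, for all $j\le k<N$,
$$\tilde{\mathbb E}[\Delta Y_k\mid\mathcal F_k]\ge b\delta_k\big(\varepsilon-(\sqrt x-u_k)_+\big).$$
We also have, for all $j\le k\le N$,
$$Y_j+b\sum_{j\le i<k}\delta_i\big(\varepsilon/2-(\sqrt x-u_i)_+\big)\ge\varepsilon_1/b.$$
For $x=0$ this is immediate. For $x>0$ the left side is
$$\tfrac12bt_*\big(\varepsilon u_k+(\sqrt x-u_k)_+^2+o(1)\big),$$
which is much larger than $1/b$.

Let $\tilde Z$ be the $\tilde{\mathbb P}$-martingale part of $Y$, with $\tilde Z_j=0$. We have shown that
$$Y_k\ge\varepsilon_1/b+U_k,\qquad U_k:=\tilde Z_k+\varepsilon b(t_k-t_j)/2.$$
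The increments of $\tilde Z$ are bounded and have variances $O(\delta_k)$. So $e^{-c\varepsilon bU_k}$ is a $\tilde{\mathbb P}$-supermartingale for a small constant $c$. Its maximal inequality gives $\tilde{\mathbb P}(\mathcal S)\ge1-e^{-c\varepsilon\varepsilon_1}$.

By (23),
$$\log\frac{d\tilde{\mathbb P}}{d\mathbb P}=\sum_k\gamma_k\Delta\tilde Z_k+(1+o(1))\sum_k\gamma_k^2\sigma^2\delta_k/2.$$
Under $\tilde{\mathbb P}$ the first sum has mean zero and variance $O(\Lambda)$. The second term is $(I(x)+O(\varepsilon)+o(1))\Lambda$. So the conditional probability of $\mathcal S$ under $\mathbb P$ is at least $e^{-(I(x)+O(\varepsilon)+o(1))\Lambda}$. Letting $\varepsilon\to0$ proves (3). ∎

### 6.3 The unified law

Pass to a subsequence on which $\lambda$ converges in $[-\infty,\infty]$.

If the limit is $-\infty$, then $a_c=0$, and (4) follows from (A).

If the limit is finite, then by (20) the first argument of $p$ in (4) is $a/a_0+o(1)$, uniformly in $a$. So (4) follows from (A) and (P1).

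If the limit is $+\infty$, then $w=a_0\sqrt\lambda$, and (4) follows from (2) and (P2). This proves (C). ∎

## 7. Proofs of (D) and (E)

Under the hypotheses of (D), $q_1\sim1/d$, $\theta\sim q_2d^2/n$ and $\sigma\to1$. Fix $a\ge1$. For large fixed $J$, apply (7) and Lemma 3 with $k_0=\lfloor Jd/(4L)\rfloor$ to get
$$0\le\mathbb P(T_a>J)-P_n(a)\le Ce^{-cJ^2\theta}. \tag{24}$$

Let *round $i$*, for $i\ge0$, consist of the steps made from the $(i+1)$st processed vertex. A vertex is a partner at most once in each round. So each of the first $J$ rounds, if it takes place, has $(1+o(1))d$ steps. By (5), at each such step every unblocked unprocessed vertex is the partner with probability $(1+o(1))/n$.

**The case $\theta_0<\infty$.** Here $d\asymp\sqrt n$. With high probability there are $(1+o(1))n/d$ vertices of threshold one and $(q_2+o(1))n$ of threshold two. Condition on such thresholds. Over the first $J$ rounds the following hold.

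- At all times $O(n/d)$ vertices have counter one, so the expected number of activations is $O(1)$.
- The expected number of steps whose partner was a partner before is $O(d^2/n)=O(1)$. Only such steps can bring a vertex of threshold at least three down to counter one.
- With high probability, each completed round hits $(q_2+o(1))d$ previously untouched threshold-two vertices.

Vertices hit in the current round are blocked. So with high probability, throughout round $i$, the number of unblocked vertices with counter one is $(1+o(1))(n/d+iq_2d)$. Each step of round $i$ then activates a vertex with conditional probability $(1+i\theta_0+o(1))/d$.

Couple these $O(d)$ steps with independent Bernoulli trials of parameters $(1+i\theta_0)/d$. The total coupling error is $o(1)$. Thus, for as long as the exploration lasts, the numbers of activations in rounds $0,\dots,J-1$ converge jointly to $\xi_0,\dots,\xi_{J-1}$. Hence
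$$\mathbb P(T_a>J)\to\mathbb P(a+\xi_0+\dots+\xi_{j-1}>j\text{ for }1\le j\le J).$$
Letting $J\to\infty$ in (24) gives $P_n(a)\to\Pi(a,\theta_0)$.

Next, with constants depending on $\theta_0$,
$$1-\Pi(a,\theta_0)\le\sum_{j\ge a}\mathbb P\Big(\mathrm{Poisson}\big(j+\theta_0\tbinom j2\big)\le j\Big)\le Ce^{-ca^2}. \tag{25}$$
Together with monotonicity in $a$, this makes the convergence uniform in $a$.

Here $\lambda\to0$, and (20) remains valid. So for fixed $a$, both Brownian expressions in (1) and (4) tend to $p(a\theta_0^{1/3},0)$. Evaluating the Brownian path at time $\sqrt x$ gives, for $x\ge1$,
$$1-p(x,0)\ge\Phi(-\tfrac32x^{3/4})\ge ce^{-Cx^{3/2}}.$$
By (25), $\Pi(a,\theta_0)>p(a\theta_0^{1/3},0)$ for all large $a$. Therefore (1) and (4) fail.

**The case $\theta_0=\infty$.** By monotonicity it suffices to consider $a\in\{1,2\}$. If $a=1$, the seed has no threshold-one neighbour with probability $\mathbb E(1-q_1)^D\to e^{-1}$, and then $T_1=1$. In every other situation round 1 takes place.

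With high probability, round 0 hits at least $q_*d/2$ nonseed threshold-two vertices. Until $J$ of them have been activated, each step of round 1 activates one of them with conditional probability at least $cd/n$. Since $d^2/n\to\infty$, the probability that round 1 takes place and $T_a\le J$ tends to zero. By (24), $P_n(a)\to\Pi(a,\infty)$.

At $a=1$ both Brownian expressions tend to $1$, because $a_0\to0$ and $\lambda\to0$. So (1) and (4) fail again. This proves (D).

**Full activation.** Under the hypothesis of (E), Lemma 3 gives $\mathbb P(T_a=n)=P_n(a)-O(1/n)$, uniformly in $a$. This transfers (2), (4) and (D). In (A), formula (19) gives $P_n(a)\ge P_n(1)\ge c\beta\ge cn^{-1/3}$, so (1) transfers as well. ∎
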